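\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OBJ}{\mathrm{OBJ}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\medskip\noindent\underline{\emph{Step #1:}}\enskip}

\title{Maximizing $H$-colorings on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colorings, independent sets and Widom--Rowlinson configurations of a graph are all homomorphisms into a fixed target $H$. Cutler and Radcliffe asked which graphs with $n$ vertices and $m$ edges have the most homomorphisms into $H$, and answers have so far been confined to special targets. We solve this problem asymptotically, for every $H$ and every $m$. Up to a factor $e^{o(n)}$, the maximum is attained by a blow-up of a graph from one explicit list, which does not depend on $H$. These blow-ups are assembled from at most three complete multipartite graphs, with at most one class turned into a clique and at most one additional class. Every graph on the list is the only extremal structure for some target. As consequences, we determine for which targets the lex graph is asymptotically optimal at low densities and the colex graph at high densities. We also find the second-order term for sparse graphs, and the asymptotic size of the nontrivial component in a problem of Cutler and Kass.
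\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$H$-coloring} of a graph $G$, also called a homomorphism from $G$ to $H$, is a map $f:V(G)\to V(H)$ that sends edges to edges. Here $G$ is simple, while the target $H$ may have loops. The number of $H$-colorings is denoted by $\hom(G,H)$. For $H=K_q$ it counts proper $q$-colorings. For $H=H_{\rm ind}$, an edge with a loop at one end, it counts independent sets. For the fully looped path on three vertices it counts configurations of the Widom--Rowlinson model.

Cutler and Radcliffe~\cite{CR1} raised the problem of determining
\[
 \hom_H(n,m):=\max\{\hom(G,H): G\text{ has $n$ vertices and $m$ edges}\}
\]
and the graphs attaining it, which we call \emph{extremal}. They noted that for $H_{\rm ind}$ the Kruskal--Katona theorem makes the \emph{lex graph} $L_{n,m}$ extremal. Its edges are the first $m$ pairs in lexicographic order; the \emph{colex graph} $C_{n,m}$ is defined analogously. For the Widom--Rowlinson model they showed that one of five threshold graphs is always extremal, and that each of the five is needed. In~\cite{CR2} they treated another three-vertex target, and proved that every loop-threshold target has an extremal threshold graph. Cutler and Kass~\cite{CK} studied $H_{\rm ind}\cup K_1$. Recently Li, Lv and Wen~\cite{LLW} proved that $L_{n,m}$ or $C_{n,m}$ is extremal when $H$ is the looped orthogonality graph of a finite symplectic space.

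The case $H=K_q$ is an older problem of Linial~\cite{Lin} and Wilf~\cite{Wilf}. Loh, Pikhurko and Sudakov~\cite{LPS} reduced it asymptotically to a finite optimization problem. Ma and Naves~\cite{MN} then showed that the extremal graphs are close to complete multipartite graphs, possibly with one more class joined to all but two of the others. The arguments in all these works use special features of the target, and no description of the extremal graphs was known for general $H$.

Our main result supplies such a description. A \emph{template} is a graph $F$ with loops allowed. A \emph{blow-up} of $F$ is obtained by replacing each vertex by a possibly empty class, which is a clique if the vertex is looped and an independent set otherwise, and joining the classes of adjacent vertices completely. For $s\ge0$ and $t,b\ge1$, take disjoint cliques $S,T,B$ of sizes $s,t,b$, and define the following templates.
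\begin{itemize}
\item In $F_0(s,t,b)$, the set $S$ is completely joined to $T\cup B$, and there are no edges between $T$ and $B$.
\item For $b\ge2$, the template $F_1(s,t,b)$ has one more vertex $a$, adjacent to all of $S\cup T$ and to exactly one vertex of $B$.
\item For $b\ge2$, the template $F_2(s,t,b)$ is defined in the same way, but with $a$ adjacent to all but one vertex of $B$.
\end{itemize}
A superscript $\circ$ means that one vertex of $T$ receives a loop. Likewise, $K_k^\circ$ is $K_k$ with one loop. Let $\cF$ consist of
\begin{enumerate}
\item[(a)] $K_k$ and $K_k^\circ$ for $k\ge2$;
\item[(b)] $F_0(s,t,b)$ for $b<t$, and $F_1(s,t,b)$, $F_2(s,t,b)$ for $2\le b\le t$;
\item[(c)] all the templates $F_0^\circ(s,t,b)$, $F_1^\circ(s,t,b)$ and $F_2^\circ(s,t,b)$.
\end{enumerate}
A vertex of $H$ is \emph{dominating} if it is adjacent to every vertex, itself included. To avoid trivial cases, we always assume that $H$ has an edge or a loop, and that not every vertex of $H$ is dominating.

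\begin{theorem}\label{thm:main}
For every $H$ and $\eps>0$, the following holds when $n$ is large enough. For every $m$ with $\hom_H(n,m)>0$, some $n$-vertex blow-up $G$ of a template in $\cF$ has at least $m$ edges and satisfies
\[
 \hom(G,H)\ge e^{-\eps n}\hom_H(n,m).
\]
\end{theorem}

\noindent Deleting edges cannot destroy an $H$-coloring, so every spanning subgraph of $G$ with $m$ edges is asymptotically extremal. The template, the class sizes and the value of $\frac1n\log\hom_H(n,m)$ are given by a finite optimization problem; see Theorem~\ref{thm:structure} and Corollary~\ref{cor:value}.

Only $K_k$ and $F_0(s,2,1)$ occur for proper colorings~\cite{MN}. For general targets, however, every template on our list occurs. Two $n$-vertex graphs are \emph{$d$-close} if they can be made isomorphic by changing at most $d$ pairs.

\begin{theorem}\label{thm:needed}
For every $F\in\cF$ there are a target $H$, a density $0<\rho<1$ and a constant $c>0$ with the following property. Every extremal graph with $n$ vertices and $\lfloor\rho n^2/2\rfloor$ edges is $o(n^2)$-close to a blow-up of $F$ in which every class has at least $cn$ vertices.
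\end{theorem}

For particular targets the list often collapses. The hypothesis of the next result holds for all loop-threshold graphs, that is, graphs built by repeatedly adding an unlooped isolated vertex or a looped dominating vertex. A \emph{complete split graph} is a clique completely joined to an independent set.

\begin{theorem}\label{thm:split}
Suppose that the looped vertices of $H$ are pairwise adjacent and the unlooped vertices are pairwise nonadjacent. Then the graph $G$ in Theorem~\ref{thm:main} can be taken to be a complete split graph together with isolated vertices.
\end{theorem}

In their examples, Cutler and Radcliffe observed that the extremal graphs resemble the lex graph for small $m$ and the colex graph for large $m$. They asked how widespread this behavior is (see~\cite[Section 1.2]{LLW}). We answer the asymptotic form of their question. Say that graphs $G_{n,m}$ are \emph{optimal at density $\rho$} if $\log\hom(G_{n,m},H)=\log\hom_H(n,m)-o(n)$ for $m=\lfloor\rho n^2/2\rfloor$. A \emph{looped clique} is a set of pairwise adjacent looped vertices.

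\begin{theorem}\label{thm:lex}
(i) If $H$ has a dominating vertex, then $L_{n,m}$ is optimal at all sufficiently small densities. Otherwise it is optimal at no sufficiently small density.

(ii) Suppose that $H$ has a loop. If no largest looped clique of $H$ has a common neighbor outside it, then $C_{n,m}$ is optimal at all densities sufficiently close to $1$. Otherwise it is optimal at no density sufficiently close to $1$.
\end{theorem}

When $m=o(n^2)$, Theorem~\ref{thm:main} says little, and the natural quantity is the loss compared with the empty graph. We determine this loss as well. For $H=K_q$ it was found in~\cite{LPS}.

\begin{theorem}\label{thm:sparse}
Let $H$ have $q$ vertices, $d$ of them dominating, and let $m=o(n^2)$.

(i) If $d=0$ and $m\to\infty$, then $\log\hom_H(n,m)=n\log q-(c_H+o(1))\sqrt m$, with $c_H$ given by~\eqref{eq:cH}. This is attained by a subgraph of a blow-up of some $K_k$ or $K_k^\circ$, together with isolated vertices.

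(ii) If $d\ge1$ and $m/n\to\infty$, then $\log\hom_H(n,m)=n\log q-(1+o(1))\frac mn\log\frac qd$. This is attained by $L_{n,m}$.
\end{theorem}

Cutler and Kass~\cite{CK} showed that for $H_{\rm ind}\cup K_1$ every extremal threshold graph consists of a lex graph $L_{\ell,m}$ and isolated vertices. They defined $\ell(m)$ as the largest such $\ell$ for $n=m+1$, and determined it up to a constant factor.

\begin{corollary}\label{cor:ell}
We have $\displaystyle\ell(m)=(1+o(1))\log3\,\sqrt{\frac{2m}{\log^23-\log^22}}\approx1.82\sqrt m$.
\end{corollary}

\subsection{Notation}

The target $H$ is fixed, $q=|V(H)|$, and logarithms are natural. In a graph with loops, a vertex $i$ belongs to its own neighborhood $N(i)$ exactly when it is looped, and a loop contributes a diagonal entry $1$ to the adjacency matrix. We write $\one$ for the all-ones vector, $J$ for the all-ones matrix and $e_i$ for the unit vectors. For a vector $z$ and a set $U$, let $z(U)=\sum_{i\in U}z_i$. For a symmetric matrix $Q$, let $Q(v,w)=v^TQw$ and $Q(v)=Q(v,v)$. The number of edges of the $k$-partite Tur\'an graph on $n$ vertices is $t_k(n)$.

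\subsection{Organization}

Section~\ref{sec:opt} sets up the optimization problem. Section~\ref{sec:structure} classifies the supports of its solutions and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:split} and~\ref{thm:lex} are deduced in Section~\ref{sec:applications}. The targets for Theorem~\ref{thm:needed} are constructed in Section~\ref{sec:needed}, and sparse graphs are treated in Section~\ref{sec:sparse}. We close with some remarks and open problems. The appendix contains the reduction from graphs to the optimization problem.

\section{The optimization problem}\label{sec:opt}

Two nonempty sets $A,A'\subseteq V(H)$, possibly equal, are \emph{compatible} if every vertex of $A$ is adjacent to every vertex of $A'$. Thus a set is compatible with itself exactly when it is a looped clique. Let $M$ be the $0/1$ matrix of this relation, and let $g_A=\log|A|$. For a probability vector $\alpha$ indexed by the nonempty subsets of $V(H)$, put
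\[
 \OBJ(\alpha)=g\cdot\alpha\qquad\text{and}\qquad\E(\alpha)=\alpha^TM\alpha .
\]
For $0<\rho\le1$, define
\[
 \OPT(\rho)=\max\{\OBJ(\alpha):\E(\alpha)\ge\rho\},\qquad
 \OPT^+(\rho)=\sup\{\OBJ(\alpha):\E(\alpha)>\rho\}.
\]
A vector attaining $\OPT(\rho)$ is a \emph{solution}.

The \emph{support graph} of $\alpha$ is the template whose vertices are the sets $A$ with $\alpha_A>0$, with adjacency given by compatibility. Let $G_\alpha(n)$ be its $n$-vertex blow-up in which the class of $A$ has $\alpha_An+O(1)$ vertices. This graph has $\E(\alpha)n^2/2+O(n)$ edges. Coloring each class arbitrarily from its own set gives
\begin{equation}\label{eq:lower}
 \log\hom(G_\alpha(n),H)\ge\OBJ(\alpha)\,n-O(1).
\end{equation}

The matching upper bounds are as follows. Parts (i) and (ii) were proved for $H=K_q$ by Loh, Pikhurko and Sudakov~\cite{LPS}, and their method works for every target. Part (iii) is needed because, for a general target, $\OPT$ can be discontinuous. The proof is in the appendix.

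\begin{theorem}\label{thm:reduction}
Let $G$ run through a sequence of graphs with $n\to\infty$ vertices and $m$ edges such that $\hom(G,H)>0$ and $2m/n^2\to\rho>0$.

(i) We have $\log\hom(G,H)\le(\OPT(\rho)+o(1))n$.

(ii) If $\log\hom(G,H)\ge(\OPT(\rho)-o(1))n$, then $G$ is $o(n^2)$-close to $G_\alpha(n)$ for some solution $\alpha$, which may depend on $n$.

(iii) If $\rho=1-1/k$ for an integer $k$ and $m>t_k(n)$, then $\log\hom(G,H)\le(\OPT^+(\rho)+o(1))n$.
\end{theorem}

\subsection{Basic properties of the solutions}

\begin{proposition}\label{prop:tight}
Let $\alpha$ be a solution. Then $\E(\alpha)=\rho$. Moreover, there is no vector $v$, nonnegative outside the support of $\alpha$, such that $\one\cdot v=0$, $g\cdot v\ge0$ and $M\alpha\cdot v>0$.
\end{proposition}

\begin{proof}
The set $V(H)$ is not compatible with itself, so $\alpha_A>0$ for some $A\ne V(H)$. If $\E(\alpha)>\rho$, then moving a little weight from $A$ to $V(H)$ preserves the constraint and increases $\OBJ$, which is impossible. Given a vector $v$ as in the statement, $\alpha+\eps v$ would be a solution with $\E>\rho$ for small $\eps>0$.
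\end{proof}

A \emph{flat direction} at a solution $\alpha$ is a nonzero vector $v$, vanishing outside the support of $\alpha$, with
\[
 \one\cdot v=g\cdot v=M\alpha\cdot v=v^TMv=0 .
\]
A solution is \emph{basic} if it has no flat direction.

\begin{proposition}\label{prop:basic}
Every solution is a convex combination of basic solutions.
\end{proposition}

\begin{proof}
If $v$ is flat at $\alpha$, then $\OBJ$ and $\E$ are constant on the line $\alpha+\R v$. The nonnegative part of this line is a segment containing $\alpha$, and its endpoints are solutions with smaller support. The claim follows by induction on the size of the support.
\end{proof}

\section{The structure of the support graph}\label{sec:structure}

\begin{theorem}\label{thm:structure}
For $0<\rho<1$, the support graph of every basic solution belongs to $\cF$.
\end{theorem}

Fix a basic solution $\alpha$ with support graph $F$. Since $0<\E(\alpha)<1$, the graph $F$ has at least two vertices. Until the theorem is proved, vectors are indexed by $V(F)$ and $M$ is the adjacency matrix of $F$. Let $\Delta$ be the simplex of probability vectors, and put
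\[
 \beta=M\alpha,\qquad\rho_*=\max_{x\in\Delta}\E(x),\qquad Q=M-\rho J,\qquad Q_*=M-\rho_*J,\qquad X=J-M .
\]
The proof has four steps.

\Step{1} Neither $Q$ nor $Q_*$ is positive semidefinite on a plane.

\Step{2} The function $\E$ has a unique maximizer on $\Delta$, which singles out a clique $K$ of $F$.

\Step{3} Eliminating the coordinates in $K$ leaves a quadratic form that must be positive on a hyperplane.

\Step{4} This positivity holds exactly for the templates in $\cF$.

\medskip
Step 1 is a variant of the second-order argument of Ma and Naves~\cite{MN}, who showed that for $H=K_q$ the support graph has at most two positive eigenvalues. Their classification then relies on exchanging colors between the sets, which has no analogue for a general target. We instead subtract $\rho J$, which removes one of the two positive directions, and work with the resulting Lorentzian form.

\subsection{Step 1: only one nonnegative direction}

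\begin{proposition}\label{prop:plane}
We have $v^TMv<0$ for every nonzero $v$ orthogonal to $\one$ and $\beta$. Neither $Q$ nor $Q_*$ is positive semidefinite on a two-dimensional subspace.
\end{proposition}

\begin{proof}
Suppose that such a vector has $v^TMv\ge0$. Changing its sign if necessary, assume that $g\cdot v\ge0$. For small $\eps>0$ we have $\E(\alpha+\eps v)=\rho+\eps^2v^TMv\ge\rho$, so $g\cdot v=0$ and $\alpha+\eps v$ is a solution. Proposition~\ref{prop:tight} gives $v^TMv=0$. Thus $v$ is flat, a contradiction.

As $Q-Q_*$ is positive semidefinite, it suffices to prove the second assertion for $Q$. If $\beta$ is constant, then $Q$ is negative definite on $\one^\perp$, and we are done. Otherwise $Q\alpha=\beta-\rho\one\ne0$, and $L=\{v:Q(\alpha,v)=0\}$ is a hyperplane. It contains $\alpha$, because $Q(\alpha)=0$. Every $v\in L$ has the form $\lambda\alpha+w$ with $w$ orthogonal to $\one$ and $\beta$, and then $Q(v)=w^TMw$. Hence
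\begin{equation}\label{eq:L}
 Q(v)<0\qquad\text{for all }v\in L\setminus\R\alpha .
\end{equation}
A plane on which $Q\ge0$ must therefore meet $L$ exactly in $\R\alpha$. So it contains $\alpha$ and some $w$ with $Q(\alpha,w)\neq0$. But then $Q(\alpha+\lambda w)=2\lambda Q(\alpha,w)+\lambda^2Q(w)$ is negative for a small $\lambda$ of the appropriate sign.
\end{proof}

\subsection{Step 2: the densest clique is unique}

\begin{proposition}\label{prop:unique}
The function $\E$ has a unique maximizer $u$ on $\Delta$.
\end{proposition}

\begin{proof}
If $\beta$ is constant, then $\E$ is strictly concave on $\Delta$ by Proposition~\ref{prop:plane}, and $u=\alpha$. Suppose that $\beta$ is not constant. By Proposition~\ref{prop:tight}, for $v\in\one^\perp$ the inequality $\beta\cdot v>0$ implies $g\cdot v<0$. Hence $g+\kappa\beta$ is constant for some $\kappa>0$. The optimality of $\alpha$ now gives
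\[
 Q(\alpha,x)=\beta\cdot x-\rho\ge0\qquad\text{whenever $x\in\Delta$ and $\E(x)\ge\rho$}.
\]

Let $u,u'$ be distinct maximizers, so that $Q(u)=Q(u')=\rho_*-\rho\ge0$. Put $p=Q(\alpha,u)\ge0$ and $p'=Q(\alpha,u')\ge0$. We claim that $Q(u,u')\ge0$. If $p=0$, then $u=\alpha$ by~\eqref{eq:L}, and $Q(u,u')=p'$. The case $p'=0$ is symmetric. If $p,p'>0$, then $p'u-pu'\in L$, so
\[
 0\ge Q(p'u-pu')\ge-2pp'Q(u,u'),
\]
which proves the claim.

Since $u$ is a maximizer, every coordinate of $Mu$ is at most $\rho_*$. Therefore $0\le Q(u,u')\le Q(u)=Q(u')$. So $Q$ is positive semidefinite on the plane spanned by $u$ and $u'$, contrary to Proposition~\ref{prop:plane}.
\end{proof}

If $F$ has a looped vertex $c$, then $\rho_*=1$ and $u=e_c$, so there is no other loop. Moreover, $N(c)$ is a clique. Indeed, if two distinct vertices $i,j\in N(c)$ were nonadjacent, then $Q_*=-X$ would vanish on the span of $e_c$ and $e_i-e_j$.

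If $F$ is loopless with clique number $\omega$, then the Motzkin--Straus theorem~\cite{MS} says that $\rho_*=1-1/\omega$. This value is attained by the uniform vector on any maximum clique, so the maximum clique is unique.

Thus $F$ is \emph{rooted}, by which we mean that it has at least two vertices and one of the following holds.
\begin{itemize}
\item \emph{Looped case.} There is exactly one looped vertex $c$, and $K:=N(c)$ is a clique. Here $u=e_c$ and $\rho_*=1$.
\item \emph{Loopless case.} There are no loops, and there is a unique maximum clique $K$, of size $\omega$. Here $u$ is uniform on $K$ and $\rho_*=1-1/\omega$.
\end{itemize}

\subsection{Step 3: eliminating the clique}

The definitions and results of Steps 3 and 4 apply to any rooted template $F$. Let $B=V(F)\setminus K$. For $j\in B$, let $T_j$ be the set of vertices of $K$ not adjacent to $j$. In the looped case $c\in T_j$, and we put $\delta_j=1$. In the loopless case $|T_j|\ge2$, since $K$ is the only maximum clique, and we put $\delta_j=|T_j|-1$. For $z\in\R^B$, define
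\[
 \Gamma(z)=\sum_{j,l\in B}\bigl(X_{jl}-|T_j\cap T_l|\bigr)z_jz_l .
\]

\begin{lemma}\label{lem:gamma}
For a rooted template, the following are equivalent.
\begin{enumerate}
\item[(A)] $Q_*(v)<0$ for every $v\notin\R u$ with $Q_*(u,v)=0$.
\item[(B)] $\Gamma(z)>0$ for every nonzero $z\in\R^B$ with $\delta\cdot z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=(y,z)$ with $y\in\R^K$ and $z\in\R^B$. Then $Q_*(u,v)$ equals $-\delta\cdot z$ in the looped case and $-\delta\cdot z/\omega$ in the loopless case. Suppose that $\delta\cdot z=0$, and for $i\in K$ put
\[
 y'_i=y_i+\sum_{j:\,i\in T_j}z_j .
\]
In the looped case $Q_*=-X$, and $X$ restricted to $K$ is the identity except that $X_{cc}=0$. The coordinate $y_c$ does not affect $X(v)$, because $z(B)=0$. Completing squares gives
\[
 -Q_*(v)=\Gamma(z)+\sum_{i\in K\setminus\{c\}}(y'_i)^2 .
\]
In the loopless case $Q_*=J/\omega-X$ and $\one\cdot v=y'(K)-\delta\cdot z=y'(K)$. Completing squares gives
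\[
 -Q_*(v)=\Gamma(z)+\sum_{i\in K}(y'_i)^2-\frac{y'(K)^2}{\omega}.
\]
In both cases the expression added to $\Gamma(z)$ is nonnegative, and it vanishes exactly when $y'$ is a multiple of $u$. Since $y'=y$ when $z=0$, (B) implies (A). Choosing $y$ so that $y'=0$ shows that (A) implies (B).
\end{proof}

\subsection{Step 4: identifying the templates}

\begin{proposition}\label{prop:list}
A template is rooted and satisfies (B) if and only if it belongs to $\cF$.
\end{proposition}

\begin{proof}
Suppose that $F$ is rooted and satisfies (B). If $B$ is empty, then $F$ is $K_k$ or $K_k^\circ$. Assume that $B$ is nonempty. For distinct $j,l\in B$, a direct computation gives, in both cases,
\[
 \Gamma(\delta_le_j-\delta_je_l)=\delta_j\delta_l\bigl(2-2X_{jl}-|T_j\triangle T_l|\bigr).
\]
This must be positive. Hence $B$ is a clique and $|T_j\triangle T_l|\le1$ for all $j,l$. By parity, three distinct sets cannot pairwise differ in exactly one element. So there are two possibilities.

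\emph{All the sets $T_j$ equal one set $T$.} Then $F$ is $F_0(s,t,b)$ or $F_0^\circ(s,t,b)$, with $S=K\setminus T$. In the loopless case $S\cup B$ is a clique other than $K$, so $b<t$.

\emph{The sets $T_j$ take two values $T$ and $T\cup\{a\}$.} Let $B_1$ and $B_2$ be the corresponding parts of $B$, of sizes $b_1$ and $b_2$, and let $t=|T|$. Then
\[
 \Gamma(z)=\|z\|_2^2-t\,z(B)^2-z(B_2)^2 .
\]
Averaging $z$ over $B_1$ and over $B_2$ preserves $\delta\cdot z$, and it strictly decreases $\Gamma$ unless it leaves $z$ unchanged. So (B) is equivalent to the positivity of $\Gamma$ at a single vector, constant on $B_1$ and on $B_2$. We may take $(z(B_1),z(B_2))$ to be $(1,-1)$ in the looped case and $(t,1-t)$ in the loopless case. The condition becomes, respectively,
\begin{equation}\label{eq:two}
 \frac1{b_1}+\frac1{b_2}>1\qquad\text{and}\qquad\frac{t^2}{b_1}+\frac{(t-1)^2}{b_2}>t+(t-1)^2 .
\end{equation}
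Both inequalities fail if $b_1,b_2\ge2$; for the second, the left side is then at most $t+(t-1)^2-\frac12$. Thus $b_1=1$ or $b_2=1$, and $F$ is one of $F_1,F_2,F_1^\circ,F_2^\circ$, with $S=K\setminus(T\cup\{a\})$. In the loopless case $|S\cup B|<|K|$ gives $b\le t$. Therefore $F\in\cF$.

Conversely, $K_k$ and $K_k^\circ$ are rooted and satisfy (B) vacuously. For any other $F\in\cF$, take $K=V(F)\setminus B$. A clique meeting $B$ has at most $s+b$ vertices, which in the loopless case is less than $|K|$. So $F$ is rooted. For $F_0$ and $F_0^\circ$ we have $\Gamma(z)=\|z\|_2^2$ whenever $\delta\cdot z=0$. For the remaining templates we check~\eqref{eq:two}. The first inequality is clear. The second holds if $b_1=1$ because $t\ge2$, and it holds if $b_2=1$ because $b_1=b-1<t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The support graph is rooted by Step 2, and $Q_*(u)=0$. If (A) failed for some $v$, then $Q_*$ would be positive semidefinite on the span of $u$ and $v$, contrary to Proposition~\ref{prop:plane}. Lemma~\ref{lem:gamma} and Proposition~\ref{prop:list} complete the proof.
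\end{proof}

\subsection{From solutions to graphs}

\begin{corollary}\label{cor:value}
Let $\hom_H(n,m)>0$ and $2m/n^2\to\rho$, where $0<\rho<1$.
\begin{enumerate}
\item[(i)] If $\rho$ is not of the form $1-1/k$, or if $\rho=1-1/k$ and $m\le t_k(n)$, then $\frac1n\log\hom_H(n,m)\to\OPT(\rho)$.
\item[(ii)] If $\rho=1-1/k$ and $m>t_k(n)$, then $\frac1n\log\hom_H(n,m)\to\OPT^+(\rho)$.
\end{enumerate}
In both cases the limit is approached by blow-ups, with at least $m$ edges, of support graphs of basic solutions.
\end{corollary}

\begin{proof}
The upper bounds are in Theorem~\ref{thm:reduction}. For (ii), take $\rho<\rho'<1$ with $\OPT(\rho')$ arbitrarily close to $\OPT^+(\rho)$, and a basic solution $\alpha$ at $\rho'$. Then $G_\alpha(n)$ has at least $m$ edges for large $n$, and~\eqref{eq:lower} applies.

For (i), take a basic solution $\alpha$ at $\rho$. If $M\alpha$ is not constant on its support, then there are vectors $\alpha'$ arbitrarily close to $\alpha$, with the same support, such that $\E(\alpha')>\rho$. We use $G_{\alpha'}(n)$. Otherwise $\alpha=u$ in Step 2. Its support graph is then some $K_k$, the vector $\alpha$ is uniform, and $\rho=1-1/k$. We use the Tur\'an graph, which has $t_k(n)\ge m$ edges.
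\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, it fails along a sequence with $2m/n^2\to\rho\in[0,1]$. If $0<\rho<1$, we pass to a subsequence on which one case of Corollary~\ref{cor:value} applies, and Theorem~\ref{thm:structure} gives a contradiction.

If $\rho=0$, take a complete bipartite graph with classes of size $\lceil\sqrt m\rceil$, together with isolated vertices. It is a blow-up of $F_0(0,2,1)$ and has $q^{n-o(n)}$ colorings.

If $\rho=1$, note that a vector with $\E=1$ is supported on looped cliques. By Theorem~\ref{thm:reduction}(i) we have $\hom_H(n,m)\le r^ne^{o(n)}$, where $r\ge1$ is the size of a largest looped clique. The graph $K_n$ is a blow-up of $K_2^\circ$ and has at least $r^n$ colorings.
\end{proof}

\section{Applications of the structure}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
A set that is not compatible with itself contains an unlooped vertex of $H$, so no two such sets are compatible. Hence the unlooped vertices of any support graph are pairwise nonadjacent. The only templates in $\cF$ with this property are $K_2^\circ$, $F_0^\circ(0,1,1)$ and $F_0^\circ(0,2,1)$, and their blow-ups have the required form. We now repeat the proof of Theorem~\ref{thm:main}. For $\rho=0$ we use a clique together with isolated vertices, which is possible because $H$ has a loop.
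\end{proof}

From now on, let $V=V(H)$, $h=\log\frac q{q-1}$ and $\theta=h/\log q\in(0,1]$. For nonempty sets $A\ne V$ and $C$, the vector
\begin{equation}\label{eq:move}
 v=(1-\theta)e_V+\theta e_C-e_A
\end{equation}
satisfies $\one\cdot v=0$ and $g\cdot v\ge h-\theta\log q=0$. By Proposition~\ref{prop:tight}, every solution $\alpha$ with $\alpha_A>0$ therefore satisfies
\begin{equation}\label{eq:degree}
 (M\alpha)_A\ge\theta\,(M\alpha)_C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
(i) Suppose that the set $D$ of dominating vertices is nonempty, and let $\rho<\theta^2$. Putting weight $\rho$ on $D$ and the rest on $V$ shows that $\OPT(\rho)\ge(1-\rho)\log q$. So a solution $\alpha$ has total weight at most $\rho/\theta<\theta$ on the sets other than $V$. A set $A\not\subseteq D$ is not compatible with $V$, so $(M\alpha)_A<\theta$, whereas $(M\alpha)_D=1$. By~\eqref{eq:degree}, the support consists of $V$ and subsets of $D$. Replacing a proper subset of $D$ by $D$ would increase $\OBJ$ without changing $\E$. Hence the support is $\{D,V\}$ and $\alpha_V=\sqrt{1-\rho}$. The edges of $L_{n,m}$ are covered by $(1-\sqrt{1-\rho}+o(1))n$ vertices. Coloring these from $D$, and the others arbitrarily, attains $\OPT(\rho)$.

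If $H$ has no dominating vertex, then $\hom(L_{n,m},H)\le q(q-1)^{n-1}$, because $L_{n,m}$ contains a spanning star. A complete bipartite graph with isolated vertices shows that $\log\hom_H(n,m)\ge(1-\sqrt{2\rho}-o(1))n\log q$, which is larger when $\rho$ is small.

(ii) Let $\sigma=1-\rho$, and let $r$ be the size of a largest looped clique. In an $H$-coloring of a complete graph, the colors used more than once form a looped clique. It follows that
\begin{equation}\label{eq:colex}
 \tfrac1n\log\hom(C_{n,m},H)\to\sqrt\rho\,\log r+(1-\sqrt\rho)\log q=\log r+O(\sigma).
\end{equation}
Suppose that a largest looped clique $C$ has a common neighbor $w\notin C$. The lex graph has an independent set of size $(\sqrt\sigma-o(1))n$. Color it from $C\cup\{w\}$, and color the remaining vertices from $C$. This gives the exponent $\log r+\sqrt\sigma\log(1+1/r)$, which exceeds~\eqref{eq:colex} for small $\sigma$.

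Now suppose that there is no such pair $C,w$. Let $\sigma$ be small and let $\alpha$ be a basic solution. Every unlooped vertex of its support graph has weight at most $\sqrt\sigma$. By Theorem~\ref{thm:structure} there is at most one loop, so some looped clique $C$ has $\alpha_C\ge1-2^q\sqrt\sigma$. Since $\OPT(\rho)\ge\log r$, we must have $|C|=r$. Every set compatible with $C$ is then a subset of $C$, and hence a looped clique. So no other set in the support is compatible with $C$. For such a set $A$ we have $(M\alpha)_A\le1-\alpha_C<\theta\alpha_C$, and~\eqref{eq:degree} forces $A=V$. Thus the support is $\{C,V\}$ and $\alpha_C=\sqrt\rho$, so $\OPT(\rho)$ equals the limit in~\eqref{eq:colex}.
\end{proof}

\section{Every template occurs}\label{sec:needed}

Fix $F\in\cF$ with $k$ vertices, and use the notation $M,X,\Delta,Q,Q_*,K,B,u,\rho_*$ of Section~\ref{sec:structure} for this template. We first find a weighting of $F$ that is the unique optimum of a linear function. We then encode that function in the class sizes of a target.

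\begin{lemma}\label{lem:exposed}
If $\rho<\rho_*$ is sufficiently close to $\rho_*$, then there is a vector $\alpha\in\Delta$ with positive coordinates and $\E(\alpha)=\rho$ such that $\beta=M\alpha$ satisfies
\[
 \beta\cdot x>\rho\qquad\text{for all $x\in\Delta\setminus\{\alpha\}$ with $\E(x)\ge\rho$.}
\]
Moreover, $\beta$ is not constant, and distinct vertices of $F$ have distinct neighborhoods.
\end{lemma}

\begin{proof}
We first show that $Q$ has one positive and $k-1$ negative eigenvalues. Condition (A) holds by Proposition~\ref{prop:list}. If $B$ is empty, then $Q_*u=0$, so $Q$ is negative definite on $\one^\perp$, while $Q(u)>0$. If $B$ is nonempty, choose $w$ with $Q_*(u,w)\ne0$. As $Q_*(u)=0$, the form $Q_*$ has signature $(1,1)$ on the span of $u$ and $w$. By (A), it is negative definite on the $Q_*$-orthogonal complement of that plane. So $Q_*$ has signature $(1,k-1)$, and so does $Q$ when $\rho$ is close to $\rho_*$. In particular $Q$ is nonsingular, and the rows of $M$ are distinct.

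Next, $u$ is the only maximizer of $\E$ on $\Delta$. This is clear in the looped case. In the loopless case, shifting weight between nonadjacent vertices writes any maximizer as a convex combination of maximizers supported on cliques. Each of these is uniform on the unique maximum clique.

Consequently the set $\Omega=\{x\in\Delta:\E(x)\ge\rho\}$ shrinks to $u$ as $\rho\to\rho_*$. Let $x\in\Omega$, and write $x-u=(y,z)$ with $y\in\R^K$ and $0\le z\in\R^B$. Put $\tau=\rho_*-u^TMx$, so that $\tau\ge\|z\|_1/k$. The matrix $X$ has entries in $\{0,1\}$ and is positive semidefinite on $\R^K$. Hence
\[
 \rho\le\E(x)=\rho_*-2\tau-X(x-u)\le\rho_*-2\tau+2\|y\|_1\|z\|_1\le\rho_*-\tfrac32\tau
\]
when $\rho$ is close enough to $\rho_*$. This gives $Q(u,x)=\rho_*-\rho-\tau>0$.

So $\Omega$ lies in one half of the double cone $\{Q\ge0\}$. By the reverse Cauchy--Schwarz inequality for forms of signature $(1,k-1)$, any two distinct $x,x'\in\Omega$ satisfy $Q(x,x')>0$. On the interior of $\Delta$, the function $\E$ takes values near $\rho_*$ and values near $0$. We may therefore choose an interior point $\alpha$ with $\E(\alpha)=\rho$. Then $\beta\cdot x-\rho=Q(\alpha,x)>0$ for every other $x\in\Omega$. Taking $x=u$ shows that $\beta$ is not constant.
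\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:needed}]
Take $\rho,\alpha,\beta$ from Lemma~\ref{lem:exposed}, with $1/(1-\rho)$ not an integer, and let $c=\frac13\min_i\alpha_i$. For a large number $\lambda$, construct $H$ by replacing each vertex $i$ of $F$ with a set $W_i$ of $w_i=\lceil e^{\lambda(1-\beta_i)}\rceil$ vertices. A vertex of $W_i$ and a vertex of $W_j$, possibly the same vertex, are adjacent exactly when $M_{ij}=1$. Let
\[
 A_i=\bigcup\{W_j:N(j)\supseteq N(i)\}.
\]
These sets are distinct, and $A_i$ is compatible with $A_j$ exactly when $M_{ij}=1$. Indeed, if $j\in N(i)\subseteq N(i')$ and $N(j)\subseteq N(j')$, then $i'\in N(j)\subseteq N(j')$. We will show that every solution $\gamma$ for $H$ at density $\rho$ has support $\{A_1,\dots,A_k\}$, with all weights at least $2c$. The theorem then follows from Corollary~\ref{cor:value} and Theorem~\ref{thm:reduction}(ii).

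For a nonempty set $A\subseteq V(H)$, let $i(A)$ be the index of a largest set $W_i$ meeting $A$, so that $|A|\le kw_{i(A)}$. Put $x_i=\sum_{i(A)=i}\gamma_A$. If $A$ and $A'$ are compatible, then $i(A)$ and $i(A')$ are adjacent. Hence $x^TMx\ge\rho$. Comparing $\gamma$ with the vector that puts weight $\alpha_i$ on $W_i$, we obtain
\[
 \lambda(1-\rho)\le\OBJ(\gamma)\le\lambda(1-\beta\cdot x)+\log(2k).
\]
By Lemma~\ref{lem:exposed} and compactness, $x\to\alpha$ as $\lambda\to\infty$, uniformly over all solutions. We may thus assume that $x_i\ge2c$ for every $i$.

Call $A$ \emph{bad} if $A\not\subseteq A_{i(A)}$, and let $\eta$ be the total weight of the bad sets. If $A$ is bad, then it meets some $W_l$ with $N(l)\not\supseteq N(i(A))$. Choose $j\in N(i(A))\setminus N(l)$. Then $A$ is incompatible with every $A'$ such that $i(A')=j$. So the vector $\gamma'$ that puts weight $x_i$ on $A_i$ satisfies
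\[
 \E(\gamma')=x^TMx\ge\rho+2c\eta\qquad\text{and}\qquad\OBJ(\gamma')\ge\OBJ(\gamma)-\eta\log k .
\]
Let $i$ maximize $\beta_i$. Every $W_j\subseteq A_i$ has $\beta_j\ge\beta_i$, so $|A_i|\le kw_i$. Move weight $c\eta$ in $\gamma'$ from $A_i$ to $V(H)$. This lowers $\E$ by at most $2c\eta$, and raises $\OBJ$ by at least
\[
 c\eta\bigl(\lambda(\max_j\beta_j-\min_j\beta_j)-\log(2k)\bigr).
\]
For large $\lambda$, this contradicts the optimality of $\gamma$ unless $\eta=0$. Thus no set in the support of $\gamma$ is bad. Finally, $\OBJ(\gamma')>\OBJ(\gamma)$ unless every set $A$ in the support equals $A_{i(A)}$. Hence $\gamma=\gamma'$.
\end{proof}

\section{Sparse graphs}\label{sec:sparse}

Let $M$ again denote the compatibility matrix. If $H$ has no dominating vertex, define
\begin{equation}\label{eq:cH}
 c_H=\min\Bigl\{\sum_{A\ne V}x_A\log\frac q{|A|}\ :\ x\ge0,\ x^TMx\ge2\Bigr\},
\end{equation}
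where $x$ is indexed by the nonempty proper subsets of $V$. An edge or loop of $H$ shows that $c_H\le2\log q$. Every coefficient is at least $h$, so the minimum is attained, and every minimizer has total weight at most $2/\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
(i) As in~\cite{LPS}, we begin by bounding the number $n'$ of non-isolated vertices of an extremal graph $G$. These vertices can be partitioned into stars of $G$ with at least one leaf each. A star with $p$ leaves has at most $q(q-1)^p$ colorings, so $\hom(G,H)\le q^ne^{-hn'/2}$. A subgraph of a complete bipartite graph gives $\hom_H(n,m)\ge q^{n-2\lceil\sqrt m\rceil}$. Therefore $n'\le n_0:=\lceil C\sqrt m\rceil$ for large $m$, where $C=5/\theta$. Since $n_0\le n$,
\[
 \hom_H(n,m)=q^{n-n_0}\hom_H(n_0,m).
\]
We have $2m/n_0^2\to\rho:=2/C^2<1/2$. The set $V$ is compatible with no set, and $C>2/\theta$. So the substitution $x_A=C\alpha_A$, for $A\ne V$, identifies the solutions at density $\rho$ with the minimizers of~\eqref{eq:cH}. In particular $\OPT(\rho)=\log q-c_H/C$, and the formula follows from Corollary~\ref{cor:value}.

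Every solution has $\alpha_V>0$, so its support graph has an unlooped isolated vertex. The only such templates in $\cF$ are $F_0(0,t,1)$ and $F_0^\circ(0,t,1)$, whose blow-ups have the stated form.

(ii) Put $p=m/n$. The edges of $L_{n,m}$ are covered by $(1+o(1))p$ vertices. Giving these vertices dominating colors proves the lower bound.

For the upper bound, fix $0<\eps<1$, let $r=\lfloor(1-\eps)p\rfloor$, and choose $C$ with $(1-1/q)^C\le d/(eq)$. Suppose that $G$ has $r$ vertices of degree at least $Cp$. In an $H$-coloring, either all of them receive dominating colors, or one of them restricts each of its neighbors to at most $q-1$ colors. Thus
\[
 \hom(G,H)\le q^n\bigl((d/q)^r+r(1-1/q)^{Cp}\bigr)\le2q^n(d/q)^r .
\]
Otherwise, at least $m-rn\ge\eps m$ edges join vertices of degree less than $Cp$. These edges contain a matching of size at least $\eps n/(2C)$. Then $\hom(G,H)\le q^n(1-q^{-2})^{\eps n/(2C)}$, which is smaller than the previous bound because $p=o(n)$. Letting $\eps\to0$ completes the proof.
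\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
Let $a,b$ be the vertices of $H_{\rm ind}$, with the loop at $b$. A set containing the isolated vertex is compatible with no set, and $\{a\}$ is compatible with the same sets as $\{a,b\}$. So a minimizer of~\eqref{eq:cH} uses only $\{b\}$ and $\{a,b\}$, with weights $x_0$ and $x_1$, say. It minimizes $x_0\log3+x_1\log\frac32$ subject to $x_0^2+2x_0x_1=2$. After eliminating $x_1$, we find a unique minimizer:
\[
 (x_0,x_1)=\sqrt{\frac2{\log^23-\log^22}}\,\Bigl(\log\frac32,\ \log2\Bigr).
\]
Restrict an extremal graph to $n_0$ vertices as in the previous proof. By Theorem~\ref{thm:reduction}(ii), it is $o(m)$-close to a graph with $(x_0+x_1+o(1))\sqrt m$ non-isolated vertices, each of degree $\Omega(\sqrt m)$. Since $\ell(m)\le n_0$, every vertex of $L_{\ell(m),m}$ also has degree $\Omega(\sqrt m)$. Hence $\ell(m)=(x_0+x_1+o(1))\sqrt m$.
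\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:main} exhibits one asymptotically extremal graph, but the proof also constrains all the others. In case (i) of Corollary~\ref{cor:value}, every extremal graph is $o(n^2)$-close to some $G_\alpha(n)$, where $\alpha$ is a convex combination of solutions whose support graphs lie in $\cF$.

The two cases of Corollary~\ref{cor:value} can have different answers. For $H=K_{10,10}\cup K_3$ we have $\OPT(1/2)\ge\log10$. A vector with $\E>1/2$ must put weight more than $6/7$ on proper subsets of the triangle, so $\OPT^+(1/2)\le\frac67\log2+\frac17\log23<\log10$. Thus one edge beyond $t_2(n)$ reduces the maximum by an exponential factor.

Our results are asymptotic, and we do not determine the exact extremal graphs for given $n$ and $m$. As a first step in that direction, can the factor $e^{-\eps n}$ in Theorem~\ref{thm:main} be replaced by $n^{-C}$, with $C$ depending only on $H$? Theorem~\ref{thm:sparse} also leaves open the second-order term when $H$ has a dominating vertex and $m=O(n)$. Finally, Theorem~\ref{thm:split} and the theorem of Ma and Naves identify two classes of targets that need only a small part of $\cF$. It would be interesting to characterize the targets for which threshold graphs suffice at every density.

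\begin{thebibliography}{99}

\bibitem{CK} J. Cutler and N. Kass, Homomorphisms into loop-threshold graphs, \emph{Electron. J. Combin.} 27(2) (2020), P2.38.

\bibitem{CR1} J. Cutler and A. J. Radcliffe, Extremal graphs for homomorphisms, \emph{J. Graph Theory} 67 (2011), 261--284.

\bibitem{CR2} J. Cutler and A. J. Radcliffe, Extremal graphs for homomorphisms II, \emph{J. Graph Theory} 76 (2014), 42--59.

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{LLW} Y. Li, B. Lv and J. Wen, A shifting technique for vector spaces, arXiv:2612.33362.

\bibitem{Lin} N. Linial, Legal coloring of graphs, \emph{Combinatorica} 6 (1986), 49--54.

\bibitem{LPS} P.-S. Loh, O. Pikhurko and B. Sudakov, Maximizing the number of $q$-colorings, \emph{Proc. London Math. Soc.} 101 (2010), 655--696.

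\bibitem{MN} J. Ma and H. Naves, Maximizing proper colorings on graphs, \emph{J. Combin. Theory Ser. B} 115 (2015), 236--275.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Wilf} H. S. Wilf, Backtrack: an $O(1)$ expected time algorithm for the graph coloring problem, \emph{Inform. Process. Lett.} 18 (1984), 119--121.

\end{thebibliography}

\appendix

\section{The reduction to the optimization problem}

We prove Theorem~\ref{thm:reduction}. The following lemma adapts the regularity argument of~\cite{LPS}.

\begin{lemma}\label{lem:partition}
For every $\xi>0$ and every integer $p$, the following holds for large $n$. Let $G$ be an $n$-vertex graph with $\hom(G,H)>0$, and let $Y$ be a set of at most $p$ of its vertices. Then there are an $H$-coloring $f$ and a partition of $V(G)$ into classes $U_A$, indexed by the nonempty subsets of $V(H)$, such that:
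\begin{enumerate}
\item[(a)] $\log\hom(G,H)\le\sum_A|U_A|\log|A|+\xi n$;
\item[(b)] at most $\xi n^2$ edges join classes $U_A,U_{A'}$, possibly equal, for which $A$ and $A'$ are incompatible;
\item[(c)] each $v\in Y$ has at most $\xi n$ neighbors in classes $U_A$ for which $A$ is incompatible with $\{f(v)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps$ be small in terms of $\xi$ and $q$. Szemer\'edi's regularity lemma (see~\cite{KS}) gives a partition $V_0,V_1,\dots,V_r$, where $r\ge1/\eps$ is bounded in terms of $\eps$ and $p$, with the following properties. We have $|V_0|\le\eps n$, the other parts have equal sizes, and all but $\eps r^2$ of their pairs are $\eps$-regular. Also, for $i\ge1$, the vertices of $V_i$ all have the same neighbors in $Y$.

For an $H$-coloring $f$ and $i\ge1$, let $A_i$ be the nonempty set of colors used on at least $\eps|V_i|$ vertices of $V_i$. The sets $A_1,\dots,A_r$ and the restriction of $f$ to $Y$ have boundedly many possible values. Fix the most frequent choice, and a coloring $f$ realizing it. Put $V_i$ into $U_{A_i}$, and put $V_0$ into $U_{V(H)}$.

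A coloring realizing this choice gives at most $q\eps n$ vertices a color outside the set indexing their class. The number of such colorings is at most
\[
 \sum_{j\le q\eps n}\binom njq^j\prod_A|A|^{|U_A|},
\]
which proves (a). If $(V_i,V_j)$ is $\eps$-regular with density greater than $\eps$, then there is an edge between any two color classes of relative size at least $\eps$ in $V_i$ and $V_j$. So $A_i$ and $A_j$ are compatible. All but $4\eps n^2$ edges lie in such pairs, which proves (b). Finally, a neighbor of $v\in Y$ outside $V_0$ lies in a part $V_i\subseteq N(v)$, and every color in $A_i$ is then adjacent to $f(v)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply the lemma with $\xi\to0$ slowly, and let $\alpha_A=|U_A|/n$. Then
\[
 \E(\alpha)\ge\rho-o(1)\qquad\text{and}\qquad\log\hom(G,H)\le(\OBJ(\alpha)+o(1))n .
\]
Every limit point of these vectors satisfies $\E\ge\rho$, which proves (i). Under the hypothesis of (ii), every limit point is a solution, so $\E(\alpha)\to\rho$ by Proposition~\ref{prop:tight}. The blow-up with classes $U_A$ then has $m+o(n^2)$ edges and contains all but $o(n^2)$ edges of $G$. This proves (ii).

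For (iii), fix a small $\eta>0$. As long as the current graph, on $n'$ vertices, has a vertex of degree less than $(\rho-\eta)n'$, delete one such vertex. Stop when none is left or after $\lceil\eta n\rceil$ deletions, and let $W$ be the set of remaining vertices. Since $t_k(n')-t_k(n'-1)\ge\rho(n'-1)$, each deletion raises the excess of the number of edges over $t_k(n')$ by at least $\eta n/2$. In each of the two possible outcomes, we find a probability vector $\alpha'$ within distance $O(\eta)$ of $\alpha$ such that $\E(\alpha')>\rho$. This gives $\OBJ(\alpha)\le\OPT^+(\rho)+O(\eta)$, and (iii) follows as $\eta\to0$.

Suppose first that $\lceil\eta n\rceil$ vertices were deleted. Then $W$ spans at least $t_k(|W|)+\eta^2n^2/2$ edges. By (b), the vector $\alpha'_A=|U_A\cap W|/|W|$ has $\E(\alpha')\ge\rho+\eta^2-o(1)$.

Otherwise, every vertex of $W$ has degree at least $(\rho-2\eta)n$, and $W$ spans more than $t_k(|W|)$ edges. By Tur\'an's theorem, $W$ contains a clique $Y$ of size $k+1$, and we apply the lemma with this set $Y$. Let
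\[
 u=\frac1{k+1}\sum_{v\in Y}e_{\{f(v)\}}\qquad\text{and}\qquad\kappa=\frac1{k(k+1)} .
\]
Then $\E(u)\ge\rho+\kappa$, and (c) gives $u^TM\alpha\ge\rho-2\eta-o(1)$. For $\mu=5\eta/\kappa$, the vector $\alpha'=(1-\mu)\alpha+\mu u$ therefore satisfies
\[
 \E(\alpha')\ge\rho-4\mu\eta+\kappa\mu^2-o(1)>\rho
\]
when $n$ is large.
\end{proof}

\end{document}
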